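\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\Ga}{\Gamma_2^+}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}

\title{\bf Constant positive $\sigma_2$--curvature on all simply connected five--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed simply connected five--manifold carries a metric with positive scalar curvature and constant positive $\sigma_2$--curvature. This settles the existence question of Botvinnik and Labbi for simply connected manifolds of dimension five. The main step is a gluing construction which resolves the singular circles of an orbifold by bundles of Ricci--flat spaces with nontrivial monodromy.
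\end{abstract}

\centerline{\bf AMS subject classification: 53C21, 53C25, 57R55}

\section{Introduction and statement of the result}

The conformal theory of the $\sigma_k$--curvatures starts from a metric satisfying a cone condition, and it is a basic problem to decide which manifolds carry such a metric. We begin with the definitions. For a closed Riemannian manifold $(M,g)$ of dimension $n\geq3$, let
$$
A_g:=\tfrac1{n-2}\big(Ric_g-\tfrac{1}{2(n-1)}R_g\,g\big)
$$
be the Schouten tensor, and let $\sigma_k$ be the $k$--th elementary symmetric function of its eigenvalues. We write $\Ga$ for the cone of symmetric tensors with $\sigma_1>0$ and $\sigma_2>0$, and we call $g$ \emph{admissible} if $A_g\in\Ga$ everywhere. For $n=5$ this means
\begin{equation}\label{cone}
R_g>0\qquad\hbox{and}\qquad |Ric_g|^2<\tfrac5{16}\,R_g^2 .
\end{equation}
By a theorem of Sheng, Trudinger and Wang \cite{stw}, for $n\geq 5$ every admissible metric is conformal to an admissible metric with constant $\sigma_2$--curvature. What remains is Question 1 of Botvinnik and Labbi \cite{bl}: \emph{which manifolds carry an admissible metric?}

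\medskip

Let us review what is known. In dimensions three and four an admissible metric has positive Ricci curvature \cite{cgy,gvw}. For $n\geq5$, Guan, Lin and Wang \cite{glw} proved that the connected sum of two manifolds with admissible metrics has an admissible metric. More generally, admissibility survives surgeries of codimension at least five \cite{bl,hoelzel}. From this, Botvinnik and Labbi deduced that a $3$--connected non--string manifold of dimension $n\geq9$ has an admissible metric if and only if it has one of positive scalar curvature.

In dimension five, every simply connected manifold has positive scalar curvature by the work of Gromov and Lawson \cite{gl}. Their argument does not carry over, because the surgery necks $\Sp^3\times\R^2$ and $\Sp^2\times\R^3$ both violate \eqref{cone}. Thus one has to deal with the prime manifolds one by one. By Smale \cite{smale} and Barden \cite{barden}, every closed simply connected five--manifold is a connected sum of copies of the following ones:
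\begin{equation}\label{list}
\begin{array}{c|ccc|ccc}
 &\Sp^5&\Sp^2\times\Sp^3&M_q&SU(3)/SO(3)&X_\infty&X_j\\ \hline
H_2&0&\Z&\Z_q\oplus\Z_q&\Z_2&\Z&\Z_{2^j}\oplus\Z_{2^j}
\end{array}
\end{equation}
Here $q$ is a prime power and $j\geq2$. The first three columns are spin and the last three are not. Among closed simply connected five--manifolds, each of them is determined by $H_2$ and by whether it is spin.

Einstein metrics with positive scalar curvature are admissible. Besides the symmetric ones, such metrics are known on $X_\infty$ \cite{hsy} and, by Boyer and Galicki \cite{bg}, on $M_q$ for $q>2$. The difficulty lies in the family $X_j$. These manifolds are not spin$^c$, so they have no Sasakian structure, and by Koll\'ar \cite{kollar} they have no circle action without fixed points. To our knowledge, no admissible metric was known on any of them. Our main result is the following.

\begin{thm}\label{main}
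Every closed simply connected smooth five--manifold carries a Riemannian metric with positive scalar curvature and constant positive $\sigma_2$--curvature.
\end{thm}

We now describe the strategy. We start from orbifolds with a locally free circle action, on which admissible metrics are easy to find. They are singular along circles, with transversal model $\C^2/\Z_\ell$, where $\Z_\ell$ is generated by $\mathrm{diag}(e^{2\pi i/\ell},e^{-2\pi i/\ell})$. We replace a neighborhood of each circle by the mapping torus of an isometry of a Gibbons--Hawking space. This operation, defined in Section \ref{s:glue}, is called a \emph{twisted resolution}.

\begin{thm}\label{glue}
Let $(O,g)$ be a compact five--dimensional orbifold with an admissible metric. Suppose that its singular set is a finite disjoint union of standard circles, in the sense of Definition \ref{standard}. Then every twisted resolution of $O$ carries an admissible metric.
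\end{thm}

The twist breaks the circle action and enlarges the torsion of $H_2$. For $\ell=2$ the model can moreover be inserted with either orientation, and this lets us change the second Stiefel--Whitney class.

\medskip

Some comments on the method are in order. Inserting a rescaled model whose Schouten tensor lies on the boundary of the cone, and then correcting the metric, is the scheme used for connected sums by Catino and Mazzieri \cite{cm}. Ricci--flat models are used to desingularize Einstein four--orbifolds by Biquard \cite{biquard} and Ozuka \cite{ozuka}. Resolutions with different choices of monodromy appear in the work of Joyce \cite{joyce}. Here a first order correction is enough, because the Hessian of the square root of the distance from a line in $\R^5$ lies in $\Ga$. Our results do not address the other question of \cite{bl} in dimension five, namely which fundamental groups occur.

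\medskip

The paper is organized as follows. Section \ref{s:model} describes the model and its linear deformation. Section \ref{s:glue} proves Theorem \ref{glue}. Section \ref{s:seifert} constructs the orbifolds, and Section \ref{s:top} determines the topology of their resolutions. Section \ref{s:end} concludes the proof of Theorem \ref{main}.

\section{The Gibbons--Hawking model}\label{s:model}

We will use repeatedly that $\Ga$ is an open convex cone, and that it is preserved by adding a positive semidefinite tensor. We also recall that
\begin{equation}\label{conf}
A_{e^{-2u}g}=A_g+\nabla^2u+du\otimes du-\tfrac12|du|^2g .
\end{equation}

\subsection{The model metric}

Fix $\ell\geq2$ and set $D:=\mathrm{diag}(e^{2\pi i/\ell},1)$, acting on $\C^2/\Z_\ell$.

\begin{pro}\label{GH}
There exist a complete, simply connected, Ricci--flat K\"ahler surface $(Z,k,\omega)$ and an isometry $f$ of $Z$ of finite order with the following properties.
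\begin{itemize}
\item[(i)] The complement of a compact set is identified with $\{|x|>R_0\}/\Z_\ell\subset\C^2/\Z_\ell$. There $f=D$ and $\partial^a(k-|dx|^2)=O(|x|^{-2-a})$ for $a=0,1,2$.
\item[(ii)] $\omega=dd^c\rho$ for a smooth function $\rho$ on $Z$.
\item[(iii)] $Z$ is homotopy equivalent to a wedge of $\ell-1$ two--spheres, and $\det(1-f_*)=\ell$ on $H_2(Z)$. For $\ell=2$ the generator of $H_2(Z)$ has self--intersection $-2$.
\end{itemize}
\end{pro}

\begin{proof}
Let $p_1,\dots,p_\ell$ be the $\ell$--th roots of unity in the plane $\{y_3=0\}\subset\R^3$, and let $V:=\sum_j(2|y-p_j|)^{-1}$. Consider the circle bundle over $\R^3\setminus\{p_j\}$ with a connection form $\theta$ such that $d\theta=*dV$, and set
$$
k:=V|dy|^2+V^{-1}\theta^2,\qquad \omega:=dy_3\wedge\theta+V\,dy_1\wedge dy_2 .
$$
Adding one point over each $p_j$ gives a smooth, complete, Ricci--flat K\"ahler surface $Z$; see \cite{gh,hitchin}. It retracts onto the chain of $(-2)$--spheres lying over the segments $[p_j,p_{j+1}]$, $1\leq j<\ell$. Sending the sphere over an oriented arc to the boundary of that arc identifies $H_2(Z)$ with the reduced homology $\widetilde H_0(\{p_1,\dots,p_\ell\})$.

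The potential $V_0:=\ell/(2|y|)$, with its connection form $\theta_0$, gives the flat cone $\C^2/\Z_\ell$, with $|x|^2=2\ell|y|$. The map $D$ preserves $\theta_0$ and covers the rotation by $2\pi/\ell$ about the $y_3$--axis. On $\{|y|>2\}$ the closed form $*d(V-V_0)$ is $O(|y|^{-3})$. Radial integration from infinity gives a primitive $\alpha=O(|y|^{-2})$, with the corresponding bounds on derivatives, which is invariant under this rotation. Since $\{|y|>2\}$ is simply connected, we can identify the two bundles there so that $\theta=\theta_0+\alpha$. This gives the decay in (i).

The rotation preserves $V$, and $\R^3\setminus\{p_j\}$ is simply connected. Hence the rotation lifts to a bundle map preserving $\theta$, uniquely up to the circle action. Let $f$ be the lift which equals $D$ on the end. It extends to an isometry of $Z$ of order $\ell$. Since it permutes the $p_j$ cyclically, the eigenvalues of $f_*$ are the nontrivial $\ell$--th roots of unity. This proves (iii).

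Finally, the function $\rho:=\frac12\sum_j|y-p_j|$ is smooth on $Z$. It satisfies $\partial_3\rho=y_3V$ and $\Delta_{\R^3}\rho=2V$. Therefore
$$
d^c\rho=\partial_1\rho\,dy_2-\partial_2\rho\,dy_1+y_3\,\theta,
$$
and
$$
dd^c\rho=dy_3\wedge\theta+(\partial_1^2\rho+\partial_2^2\rho+y_3\partial_3V)\,dy_1\wedge dy_2=\omega .\qedhere
$$
\end{proof}

\subsection{Linear analysis}

The product metric $\bar k:=ds^2+k$ on $\R\times Z$ has zero Schouten tensor. We push it into the cone to first order. For a symmetric two--tensor $h$ on $Z$ we write
$$
A'(h):=\tfrac{d}{d\eta}\big|_{\eta=0}A_{\bar k+\eta h}.
$$
We set $r:=|x|$ on the end. Sets of the form $\{r\leq R\}$ are understood to include the compact core. For a metric $g$ we put
$$
E_g:=r\,\nabla_g^2r-\tfrac12\,dr\otimes dr,\qquad\hbox{so that}\qquad \nabla^2_g\, r^{1/2}=\tfrac12\,r^{-3/2}E_g .
$$
For the flat metric $g_0:=ds^2+|dx|^2$, the eigenvalues of $E_{g_0}$ are
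\begin{equation}\label{eig}
\big(-\tfrac12,\,1,\,1,\,1,\,0\big),\qquad\hbox{with}\quad\sigma_1=\tfrac52,\quad\sigma_2=\tfrac32 .
\end{equation}

\begin{pro}\label{linear}
There exist on $Z$ a compactly supported symmetric two--tensor $h$ and a function $\psi$, both smooth and $f$--invariant, such that $\psi=r^{1/2}$ outside a compact set and
$$
A'(h)+\nabla^2_{\bar k}\psi\in\Ga\qquad\hbox{on }\R\times Z.
$$
\end{pro}

\begin{proof}
By \eqref{eig} and Proposition \ref{GH}(i), there is $R>R_0$ such that $E_{\bar k}\in\Ga$ for $r\geq R$. Let $\chi(r)$ be smooth and nondecreasing, zero for $r\leq R$, positive for $r>R$, and equal to $1$ for $r\geq R+1$. Define $\psi=\psi(r)$ by $\psi'=\frac12\chi r^{-1/2}$ and by $\psi=r^{1/2}$ for $r\geq R+1$, and extend it to the core as a constant. Then
$$
\nabla^2_{\bar k}\psi=\tfrac12\chi\,r^{-3/2}E_{\bar k}+\tfrac12\chi'\,r^{-1/2}dr\otimes dr .
$$
This tensor vanishes for $r\leq R$ and lies in $\Ga$ for $r>R$.

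Next, solve the Dirichlet problem $\Delta_k\phi=-2\rho$ on $\{r\leq R+3\}$ with zero boundary values. The derivative at $\eta=0$ of the Ricci form of $\omega+\eta\,dd^c\phi$ is
$$
-\tfrac12\,dd^c\Delta_k\phi=dd^c\rho=\omega .
$$
So the symmetric tensor $h_0$ associated with $dd^c\phi$ has linearized Ricci tensor equal to $k$. This property survives averaging over the powers of $f$, so we may take $h_0$ to be $f$--invariant. It follows that
$$
A'(h_0)=\tfrac13\big(k-\tfrac12\bar k\big)=\tfrac16\,(k-ds^2)\in\Ga .
$$
Multiply $h_0$ by a radial cut--off equal to $1$ for $r\leq R+1$ and to $0$ for $r\geq R+2$, and let $h$ be a small positive multiple of the result.

For $r\leq R+1$ the conclusion follows by adding the two tensors, and for $r\geq R+2$ we have $h=0$. In between, the eigenvalues of $\nabla^2_{\bar k}\psi$ stay in a compact subset of the cone, so the conclusion holds if the multiple is small enough.
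\end{proof}

\section{Approximate metrics and their perturbation}\label{s:glue}

\subsection{The twisted resolution}

\begin{df}\label{standard}
A singular circle of a Riemannian five--orbifold is \emph{standard} if it has a neighborhood $(\R/L\Z)\times B/\Z_\ell$, with $B$ a ball about $0\in\C^2$ and $\ell\geq2$, in which the metric lifts to a smooth metric equal to $ds^2+|dz|^2$ along $\{z=0\}$.
\end{df}

Given such a chart, we introduce the rotating coordinates $x:=(e^{2\pi is/(\ell L)}z_1,z_2)$. The neighborhood becomes the quotient of $\R\times B/\Z_\ell$ by $(s,x)\sim(s+L,Dx)$. With $r=|x|$, we still have
\begin{equation}\label{orb}
|g-g_0|\leq Cr,\qquad |\partial g|+|\partial^2g|\leq C .
\end{equation}
Consider now the mapping torus
$$
(\R\times Z)\big/\,(s,p)\sim(s+L,f(p)),\qquad\hbox{with the metric}\quad k_\e:=ds^2+\e^2k .
$$
This metric is Ricci--flat. We multiply the asymptotic coordinate of $Z$ by $\e$ and call the result $x$. By Proposition \ref{GH}(i), for $r\geq 2R_0\e$ and $a\le2$ we have
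\begin{equation}\label{ale}
|\partial^a(k_\e-g_0)|\leq C\e^2r^{-2-a}.
\end{equation}
We remove $\{r\leq2R_0\e\}$ from $O$ and insert the corresponding part of the mapping torus, using the common coordinates $(s,x)$. Doing this at every singular circle yields a closed smooth manifold. This is what we call a \emph{twisted resolution} of $O$. Its diffeomorphism type does not depend on the small parameter $\e$, but it may depend on the charts.

\subsection{Proof of Theorem \ref{glue}}

The construction is local, so we work near one circle. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We set $\delta:=\e^{2/3}$ and define the approximate metric
$$
g_\e:=\zeta(r/\delta)\,g+\big(1-\zeta(r/\delta)\big)\,k_\e .
$$
Since $\e^2=\delta^3$, the estimates \eqref{orb} and \eqref{ale} give, for $r\geq2R_0\e$,
\begin{equation}\label{close}
|g_\e-g_0|+r\,|\partial g_\e|\leq C\,(r+\e^2r^{-2}).
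\end{equation}
They also give the middle statement in
\begin{equation}\label{error}
A_{g_\e}=0\ \ \hbox{for }r\leq\delta,\qquad |A_{g_\e}|\leq Cr^{-1}\ \ \hbox{for }\delta\leq r\leq2\delta,\qquad A_{g_\e}\in\Ga\ \ \hbox{for }r\geq2\delta .
\end{equation}

Let $h$ and $\psi$ be given by Proposition \ref{linear}. For $c\in(0,1)$ and small $r_0>0$ we put
$$
\eta:=c\,\e^{1/2},\qquad u:=\big(1-\zeta(r/r_0)\big)\,\eta\,\psi,\qquad \widetilde g_\e:=e^{-2u}\big(g_\e+\eta\,\e^2h\big).
$$
These are well defined because $h$ and $\psi$ are $f$--invariant. If $R_1$ is large, then for $r\geq R_1\e$ we have $h=0$ and $\eta\psi=c\,r^{1/2}$. We will fix first $r_0$ and $R_1$, then $c$, and finally $\e$.

\medskip

\noindent{\bf Region 1: $R_1\e\leq r\leq r_0$.} Here $u=c\,r^{1/2}$, so $|du|^2\leq Cc^2r^{-1}$. By \eqref{conf} and \eqref{close},
$$
A_{\widetilde g_\e}=A_{g_\e}+\tfrac c2\,r^{-3/2}\Big(E_{g_0}+O\big(r_0^{1/2}+R_1^{-2}\big)\Big),
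$$
with a constant independent of $r_0$, $R_1$, $c$ and $\e$. By \eqref{eig} and \eqref{close}, we can fix $r_0$ small and $R_1$ large so that the eigenvalues of the bracket with respect to $g_\e$ stay in a fixed compact subset of the cone.

By \eqref{error}, it follows that $A_{\widetilde g_\e}\in\Ga$ for $r\leq\delta$ and for $r\geq2\delta$. For $\delta\leq r\leq2\delta$, absorbing $A_{g_\e}$ changes the bracket by $O(\delta^{1/2}/c)$. This is negligible once $c$ is fixed and $\e$ is small.

\medskip

\noindent{\bf Region 2: $r\geq r_0$.} Here $\widetilde g_\e=e^{-2u}g$, and $u$ is $c$ times a fixed smooth function. Since $g$ is admissible, we can fix $c$ so small that $\widetilde g_\e$ is admissible in this region.

\medskip

\noindent{\bf Region 3: $r\leq R_1\e$.} After rescaling the variable $s$, the metric $\e^{-2}\widetilde g_\e$ becomes $e^{-2\eta\psi}(\bar k+\eta h)$ on the product of $\R$ with a fixed compact subset of $Z$. Its Schouten tensor is
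$$
\eta\,\big(A'(h)+\nabla^2_{\bar k}\psi\big)+O(\eta^2).
$$
By Proposition \ref{linear}, this lies in $\Ga$ for small $\e$.

\medskip

Hence $\widetilde g_\e$ is admissible everywhere for small $\e$. \qed

\section{Admissible metrics on Seifert orbifolds}\label{s:seifert}

\subsection{Shrinking the fibers}

\begin{lem}\label{shrink}
Let $S$ be a closed five--manifold with a locally free circle action and a connection form $\theta$. Suppose that the quotient orbifold has an Einstein metric $\check g$ with positive scalar curvature. Then $g_t:=t^2\theta^2+\check g$ is admissible for small $t>0$.
\end{lem}

\begin{proof}
Let $Ric_{\check g}=\lambda\check g$. By O'Neill's formulas, the eigenvalues of $Ric_{g_t}$ converge uniformly to $(0,\lambda,\lambda,\lambda,\lambda)$ as $t\to0$. These satisfy \eqref{cone}, since $4\lambda^2<5\lambda^2$.
\end{proof}

\subsection{Two families of K\"ahler--Einstein orbifolds}

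We use two triples $(Y,C,G)$. In each, $Y$ is a complex surface, $C$ is a smooth anticanonical curve, hence of genus one, and $G$ is a cyclic group of order $d$.

\begin{itemize}
\item[$d=3$:] $Y=\PP^2$, $C=\{a^3+b^3+c^3=0\}$, and $G$ is generated by $\mathrm{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. The points with nontrivial isotropy are the three coordinate points. They give three singular points of $Y/G$, each with $\ell=3$.
\item[$d=4$:] $Y=\PP^1\times\PP^1$, $C=\{a^2+b^2=2(1+a^2b^2)\}$, and $G$ is generated by $(a,b)\mapsto(b,-a)$. The points with nontrivial isotropy are $(0,0)$, $(\infty,\infty)$ and the orbit $\{(0,\infty),(\infty,0)\}$. They give three singular points of $Y/G$, with $\ell=4,4,2$.
\end{itemize}

In both cases the isotropy groups act on the tangent spaces with determinant one. The group $G$ also preserves the section $\sigma$ of $K_Y^{-1}$ given by the displayed equation of $C$. For $m\geq1$, let $Y_m$ be the complex orbifold with underlying space $Y$ and isotropy $\Z_m$ along $C$.

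\begin{lem}\label{KE}
For every $m\geq1$, the orbifold $Y_m$ has a $G$--invariant K\"ahler--Einstein metric with positive scalar curvature.
\end{lem}

\begin{proof}
For $m=1$ we take the symmetric metrics. For $m\geq2$ we use the criterion of Demailly and Koll\'ar \cite{dk}, in the form given in \cite{bgk}: a compact complex two--dimensional orbifold with $K^{-1}$ ample is K\"ahler--Einstein if there is $\gamma>2/3$ such that $|\tau|^{-2\gamma/\nu}$ is integrable for all $\nu\geq1$ and all nonzero holomorphic sections $\tau$ of $K^{-\nu}$. By the Weierstrass preparation theorem, this holds with any $\gamma<1$ if every such $\tau$ vanishes to order at most $\nu$ at each point of each orbifold chart.

We apply this to $Y_m/\widehat G$, for the following group $\widehat G\supset G$ preserving $C$.
\begin{itemize}
\item For $d=3$ we adjoin the cyclic permutation of the coordinates, so that $\widehat G\cong\Z_3^2$. The points with nontrivial isotropy are the coordinate points and those with $a^3=b^3=c^3$.
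\item For $d=4$ we adjoin $(a,b)\mapsto(1/a,1/b)$, so that $\widehat G\cong\Z_4\times\Z_2$. The three involutions of $\widehat G$ send $(a,b)$ to $(-a,-b)$, $(1/a,1/b)$ and $(-1/a,-1/b)$. Their fixed sets are $\{0,\infty\}^2$, $\{\pm1\}^2$ and $\{\pm i\}^2$.
\end{itemize}
In both cases $\widehat G$ acts freely outside a finite set disjoint from $C$, and $|\widehat G|=C\cdot C$.

The anticanonical class of $Y_m$ is $\frac1mC$, which is ample. The zero divisor of $\tau$ corresponds to $\frac\nu m\Delta$, where $\Delta$ is an effective $\widehat G$--invariant $\Q$--divisor on $Y$, numerically equivalent to $C$.

Suppose that $p\in C$. Write $\Delta=\beta C+\Delta_1$, where $C$ is not a component of $\Delta_1$. Then
$$
|\widehat G|\,\mult_p\Delta_1\leq\Delta_1\cdot C=(1-\beta)\,|\widehat G| ,
$$
so $\mult_p\Delta\leq1$. Passing to the orbifold chart multiplies multiplicities by at most $m$. Hence $\tau$ vanishes to order at most $\nu$.

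Suppose that $p\notin C$. It is enough to show that $\mult_p\Delta\leq2$. For $d=3$, the group $\widehat G$ preserves no point and no line, so the orbit of $p$ contains three non--collinear points. Intersecting $\Delta$ with a general conic through them gives $3\mult_p\Delta\leq6$. For $d=4$, one of the three involutions moves both coordinates of $p$. Intersecting $\Delta$ with a general $(1,1)$--curve through $p$ and its image gives $2\mult_p\Delta\leq4$.

The criterion therefore applies, and we pull the metric back to $Y_m$.
\end{proof}

\subsection{The orbifolds}

Let $P$ be the unit circle bundle of $K_Y$ for a $G$--invariant Hermitian metric, and set
$$
S_m:=\{(v,w)\in P\times\C:\ w^m=\langle\sigma,v\rangle\},\qquad O_m:=S_m/G ,
$$
where $G$ acts on $v$ only. Since $C$ is smooth, $S_m$ is a closed manifold. The circle action
$$
e^{i\vartheta}(v,w)=(e^{im\vartheta}v,\,e^{i\vartheta}w)
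$$
is locally free, commutes with $G$, and has quotient orbifold $Y_m$. We choose a $G$--invariant connection form $\theta$. By Lemmas \ref{shrink} and \ref{KE}, the orbifold $O_m$ has an admissible metric $g_t$.

Over $Y\setminus C$, the function $\vartheta=\arg w$ identifies $S_m$ with $(Y\setminus C)\times\Sp^1$, and $G$ acts on the first factor. So the singular set of $O_m$ consists of three circles, one over each singular point of $Y/G$.

Near a point $p$ with nontrivial isotropy we have $\theta=d\vartheta+\alpha$. The one--form $\alpha$ is invariant under the isotropy group, and hence it vanishes at $p$. Let $s=t\vartheta$, and let $z$ be normal coordinates at $p$ which diagonalize the isotropy group. In these coordinates the circle is standard.

For $d=3$, let $W_m$ be the twisted resolution defined by these charts. For $d=4$, let $W_m^+$ be the one defined by these charts. Let $W_m^-$ be the one obtained by using $(\bar z_1,z_2)$ in place of $(z_1,z_2)$ at the circle with $\ell=2$. This is allowed, because the isotropy group there is $\{\pm1\}$. Theorem \ref{glue} gives the following.

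\begin{pro}\label{adm}
For every $m\geq1$, the manifolds $W_m$, $W_m^+$ and $W_m^-$ carry admissible metrics.
\end{pro}

\section{Topology of the resolved manifolds}\label{s:top}

We use the standard description of the homology of an open book; see \cite{kauffman}. Let $U$ be a compact simply connected four--manifold with connected boundary, and let $\varphi$ be a diffeomorphism equal to the identity near $\partial U$. The open book $W$ with page $U$ and monodromy $\varphi$ is simply connected, and
\begin{equation}\label{book}
H_2(W)=\coker\big(\var\varphi:H_2(U,\partial U)\to H_2(U)\big),\qquad \var\varphi\,[c]:=[\varphi(c)-c].
\end{equation}

\subsection{The page and the monodromy}

Let $W$ be any of the manifolds in Proposition \ref{adm}. The inserted mapping tori fiber over the variable $\arg w$. Hence $\arg w$ makes $W$ an open book with binding $N=\{w=0\}/G$. This is a circle bundle over the torus $C/G$ with nonzero Euler number. Its fiber $\mu$ is a meridian of $C/G$, and it generates $\Tors H_1(N)$.

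The page is $U=U_0\cup K$. Here $U_0$ is the complement in $Y/G$ of open neighborhoods of $C/G$ and of the three singular points. The set $K$ is the disjoint union of a collar $N\times[0,1]$ and three truncated Gibbons--Hawking spaces $Z_1,Z_2,Z_3$.

To find the monodromy $\varphi$, we use the circle action as a flow over $U_0$, so that $\varphi$ is supported in $K$. Near a singular circle we interpolate between this flow and the flow $\partial_s$ of the mapping torus. Then $\varphi$ preserves each $Z_i$, is the identity near $\partial Z_i$, and acts as $f_*^{-1}$ on $H_2(Z_i)$.

Near the binding, in an equivariant tubular neighborhood, the circle acts on $N\times\{|w|<w_0\}$ by rotating $w$ once and the fibers of $N$ exactly $m$ times. We cut off the component of the flow along $N$ near $w=0$. On the collar this gives
$$
\varphi(b,\varrho)=(e^{2\pi im\beta(\varrho)}\,b,\varrho),
$$
where $\beta$ goes from $0$ to $1$.

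\begin{lem}\label{pi1}
The page $U$ is simply connected. For $d=4$, let $Z_3$ be the piece with $\ell=2$ and let $U_1$ be the closure of $U\setminus Z_3$. Then the map $H_1(\partial Z_3)\to H_1(U_1)$ is zero.
\end{lem}

\begin{proof}
Filling in the neighborhood of $C/G$ turns $U_0$ into the free quotient by $G$ of the simply connected manifold $Y$ minus some balls. Hence
\begin{equation}\label{G}
\pi_1(U_0)/\langle\!\langle\mu\rangle\!\rangle=G .
\end{equation}
Attaching the simply connected piece at a $G$--fixed point kills this quotient. So $\pi_1(U)$ is normally generated by $\mu$.

Consider the $G$--invariant rational curve $\{c=0\}$ for $d=3$, or $\{b=ia\}$ for $d=4$. Its intersection number with $C$ is $d$, and $G$ acts freely on $C$. So it meets $C$ transversally in a single orbit. Its quotient meets $U_0$ in a sphere with three holes. One boundary circle is $\mu$, and the other two bound discs in the pieces at two $G$--fixed points. Thus $\mu$ is null--homotopic in $U$, and for $d=4$ it is so already in $U_1$. This proves the first claim.

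For $d=4$, the quotient of the curve $\{a=0\}$ by its stabilizer $\Z_2$ gives another sphere with three holes. Its boundary circles are $\mu$, a loop in the piece at $(0,0)$, and the generator of $\pi_1(\partial Z_3)=\Z_2$. The first two are null--homologous in $U_1$, so the third is as well.
\end{proof}

Since $H^3(U)=H_1(U,\partial U)=0$, the group $H_2(U)$ is free. We write
$$
H_2(K)=\Lambda\oplus T,\qquad \Lambda:=\textstyle\bigoplus_iH_2(Z_i),\qquad T:=H_2(N)\cong\Z^2 .
$$

\begin{lem}\label{lattice}
The map $\iota:\Lambda\oplus T\to H_2(U)$ is injective, with cokernel $\Z_d$. Moreover $H_2(U)/\Lambda\cong\Z^2$.
\end{lem}

\begin{proof}
Since $\mu$ has finite order in homology, \eqref{G} shows that $H_1(U_0)$ is finite. By excision and duality, $H_3(U,K)=H^1(U_0)=0$. So $\iota$ is injective.

In both cases the number of points with nontrivial isotropy equals $\chi(Y)$, so $\chi(U_0)=0$. Also $H_1(U)=H_3(U)=0$. It follows that
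$$
b_2(U)=\chi(U)-1=\textstyle\sum_{i=1}^3\ell_i-1=\mathrm{rank}\,\Lambda+2 .
$$
Hence $\coker\iota$ is finite.

By exactness, $\coker\iota$ is the kernel of $H_2(U,K)\to H_1(K)=H_1(N)$. Under duality this map is the restriction $H^2(U_0)\to H^2(N)$. Its kernel is finite, so it lies in the torsion subgroup. Using the natural isomorphism $\Tors H^2\cong\Hom(\Tors H_1,\Q/\Z)$, we obtain
$$
\coker\iota\cong\Hom\big(H_1(U_0)/\langle\mu\rangle,\Q/\Z\big)=\Hom(G,\Q/\Z)\cong\Z_d .
$$

Finally, $H_2(U)/\Lambda=H_2(U,\bigcup_iZ_i)\cong H^2(U_0,N)$. Since $C$ is connected, $\pi_1(C/G)$ surjects onto $G$. By \eqref{G}, the map $H_1(N)\to H_1(U_0)$ is then onto, so $H_1(U_0,N)=0$. Therefore $H^2(U_0,N)$ is torsion free, and it has rank two.
\end{proof}

\subsection{Homology and second Stiefel--Whitney class}

\begin{pro}\label{homology}
The manifold $W$ is simply connected, and $H_2(W)\cong\Z_{dm}\oplus\Z_{dm}$.
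\end{pro}

\begin{proof}
The first statement follows from Lemma \ref{pi1}. Since $\varphi$ is supported in $K$, its variation factors as
$$
H_2(U,\partial U)\longrightarrow H_2(K,\partial K)/\Tors\stackrel{\mathcal V}{\longrightarrow}\Lambda\oplus T\stackrel{\iota}{\longrightarrow}H_2(U).
$$
By duality the first map is the transpose of $\iota$. We compute $\mathcal V$ on each component of $K$.

On $Z_i$, the natural map $H_2(Z_i)\to H_2(Z_i,\partial Z_i)$ has cokernel $H_1(\partial Z_i)=\Z_{\ell_i}$. Its composition with $\mathcal V$ is $f_*^{-1}-1$, which has determinant $\pm\ell_i$ by Proposition \ref{GH}(iii). So $\mathcal V$ is an isomorphism onto $H_2(Z_i)$.

On the collar, the domain of $\mathcal V$ is $H_1(N)/\Tors=H_1(C/G)$. The map $\mathcal V$ sends a loop to $\pm m$ times the torus swept out by the fibers over it. Since the Euler number is nonzero, the Gysin sequence shows that sweeping is an isomorphism $H_1(C/G)\to T$.

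Thus the image of $\mathcal V$ is $\Lambda\oplus mT$. By \eqref{book} and Lemma \ref{lattice},
$$
|H_2(W)|=d\cdot m^2\cdot d=(dm)^2 .
$$
Moreover $H_2(W)$ surjects onto $H_2(U)/(\Lambda\oplus mT)$. By Lemma \ref{lattice}, $T$ is a subgroup of $H_2(U)/\Lambda\cong\Z^2$ with quotient $\Z_d$. So $H_2(U)/(\Lambda\oplus mT)\cong\Z_{dm}\oplus\Z_m$, and $dm$ divides the exponent of $H_2(W)$.

By \eqref{list}, the finite group $H_2(W)$ has the form $\Pi\oplus\Pi$ or $\Pi\oplus\Pi\oplus\Z_2$. The second form is excluded, because the order is a square. Hence $\Pi$ has order $dm$ and exponent divisible by $dm$. It is therefore cyclic.
\end{proof}

\begin{pro}\label{nonspin}
At least one of $W_m^+$ and $W_m^-$ is not spin.
\end{pro}

\begin{proof}
The two pages are $U^\pm=U_1\cup Z_3$, with the same $U_1$ and with $Z_3$ inserted in opposite orientations. We orient both pages by the complex orientation of $U_0$. The generator $e$ of $H_2(Z_3)$ then has $e\cdot e=-2$ in one page and $e\cdot e=2$ in the other.

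By Lemma \ref{pi1}, a loop generating $H_1(\partial Z_3)=\Z_2$ bounds a chain in $U_1$. Fix such a chain, and close it up inside $Z_3$ to obtain classes $a^\pm\in H_2(U^\pm)$. The closing chain represents an odd element of $H_2(Z_3,\partial Z_3)\cong\Z$, so $a^\pm\cdot e$ is odd.

Since $\partial Z_3$ is a rational homology sphere, we have the orthogonal splitting $H_2(U^\pm;\Q)=H_2(U_1;\Q)\oplus\Q e$. Accordingly $a^\pm=a_0+\frac12n_\pm e$, with $n_\pm$ odd. The class $a_0$ depends only on the chain in $U_1$, so it is the same for both signs. Therefore
$$
|a^+\!\cdot a^+-a^-\!\cdot a^-|=\tfrac12\,(n_+^2+n_-^2),
$$
which is odd. So one of the pages contains a class with odd self--intersection, and that page is not spin. A page has trivial normal bundle, so the corresponding five--manifold is not spin either.
\end{proof}

\section{Conclusion of the proof}\label{s:end}

It remains to treat the spin manifolds $M_q$ with $q$ prime to $3$. They are the classical Brieskorn manifolds of type $(3,3,3,q)$; compare \cite{bg}. We include the short argument, which also covers $q=2$.

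\begin{lem}\label{cubic}
Let $q$ be a prime power not divisible by $3$. Then $M_q$ carries an admissible metric.
\end{lem}

\begin{proof}
Let
$$
\Sigma:=\{(v,w)\in\Sp^5\times\C:\ w^q=v_1^3+v_2^3+v_3^3\}.
$$
The circle action $(v,w)\mapsto(e^{iq\vartheta}v,e^{3i\vartheta}w)$ is locally free. Its quotient is the orbifold $Y_q$ of the case $d=3$. By Lemmas \ref{shrink} and \ref{KE}, $\Sigma$ has an admissible metric. It is spin, since its normal bundle in $\Sp^5\times\C$ is trivial.

By Milnor \cite{milnor}, the argument of the cubic makes $\Sp^5$ an open book with simply connected page $U$ and $H_2(U)=\Z^8$. Its monodromy $\varphi$ satisfies $\varphi_*^3=1$, and the eigenvalue $1$ has multiplicity two. By \eqref{book}, $\var\varphi$ is an isomorphism.

The manifold $\Sigma$ is the open book with the same page and monodromy $\varphi^q$. So it is simply connected. Since $\var\varphi^q=J\circ\var\varphi$, where $J:=1+\varphi_*+\dots+\varphi_*^{q-1}$, we have $H_2(\Sigma)=\coker J$.

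After inverting $3$, the lattice splits as $\ker(\varphi_*-1)\oplus\ker(1+\varphi_*+\varphi_*^2)$. On the first summand $J=q$, and on the second $J$ equals $1$ or $-\varphi_*^2$. In particular $|\det J|=q^2$, so $\coker J$ has no $3$--torsion. Hence $H_2(\Sigma)=\Z_q\oplus\Z_q$, and $\Sigma\cong M_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that every manifold in \eqref{list} has an admissible metric.

\begin{itemize}
\item The manifolds $\Sp^5$, $\Sp^2\times\Sp^3$ and $SU(3)/SO(3)$ have symmetric Einstein metrics with positive scalar curvature.

\item Let $H$ and $E$ be the standard generators of $H^2(\PP^2\,\sharp\,\overline{\PP}{}^2)$, and consider the circle bundle with Euler class $H$. Its total space is simply connected and has $H_2=\Z$. Its class $w_2$ is the pull--back of $H+E$ modulo $2$, which is nonzero. So it is $X_\infty$. The base carries Page's Einstein metric \cite{page}, and Lemma \ref{shrink} applies.

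\item If $3\nmid q$, then $M_q$ is covered by Lemma \ref{cubic}. If $q=3^a$, take $d=3$ and $m=3^{a-1}$. By Proposition \ref{homology}, $H_2(W_m)=\Z_q\oplus\Z_q$. This group has odd order, so $W_m$ is spin and $W_m\cong M_q$. Proposition \ref{adm} applies.

\item For $j\geq2$, take $d=4$ and $m=2^{j-2}$. By Propositions \ref{homology} and \ref{nonspin}, one of $W_m^\pm$ is simply connected, is not spin, and has $H_2=\Z_{2^j}\oplus\Z_{2^j}$. It is therefore $X_j$, and Proposition \ref{adm} applies.
\end{itemize}

Every closed simply connected five--manifold is a connected sum of these manifolds. By the theorem of Guan, Lin and Wang \cite{glw}, it carries an admissible metric. By the theorem of Sheng, Trudinger and Wang \cite{stw}, this metric is conformal to an admissible metric with constant $\sigma_2$--curvature.
\end{proof}

\end{document}
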